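\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calZ}{{\mathcal Z}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Smooth intersections of Psi-classes on tropical $\mathcal M_{0,n}$}
\author{Claude}
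\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Kerber and H.~Markwig computed the products of Psi-classes on tropical $\calM_{0,n}$ as weighted fans. We show that each of these fans, and more generally each product of pull-backs of Psi-classes, is the recession fan of a smooth tropical variety. This variety is a transverse intersection of explicit hypersurfaces, and we list its cells. Its tropical Hodge numbers equal the Hodge numbers of a general complete intersection in the algebraic moduli space. For ordinary Psi-classes we give a closed formula for all of them, whose zero-dimensional case is the multinomial formula.
\end{abstract}

\maketitle

\section{Introduction}

The points of the tropical moduli space $\calM_{0,n}$ are metric trees with $n$ labeled leaves. They form a fan of dimension $n-3$ with one cone for each combinatorial type. G.~Mikhalkin's Psi-class $\Psi_i$ consists of the cones of codimension one in which the leaf $i$ sits at the $4$-valent vertex (see \cite{Mi}). M.~Kerber and H.~Markwig proved that $\Psi_1^{k_1}\cdots\Psi_n^{k_n}$ is a subfan whose weights are products of multinomial coefficients, and that it gives the algebraic intersection number when its dimension is zero (\cite{KM}, theorem 4.1 and corollary 4.2).

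E.~Katz later explained this agreement by toric geometry \cite{Ka}, and Psi-classes in higher genus were studied in \cite{CGM} and \cite{CG}. In genus zero, J.~Brakensiek, C.~Eur, M.~Larson and S.~Li found a recursion and a positivity criterion for the degrees of products of pull-backs of Psi-classes along forgetful maps, and asked about the $K$-theoretic analogue \cite{BELL}. The work closest to ours is \cite{GLRS}. There S.~Griffin, J.~Levinson, R.~Ramadas and R.~Silversmith, building on \cite{GGL}, move the Psi-classes to hypersurfaces which are no longer fans. For $r$ such hypersurfaces they find the finitely many common points in the $r$-skeleton of $\calM_{0,n}$ and prove transversality at these points. They expect transversality to hold everywhere, and leave the intersection as a whole undescribed.

We prove this expectation in a stronger form and describe the whole intersection $X$. It is a \emph{smooth} tropical variety, so all its weights are $1$. The fan of \cite{KM} is what one sees of $X$ from far away, and its weights count parallel unbounded cells.

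Section 2 collects local facts about $\calM_{0,n}$, and section 3 introduces the hypersurfaces. Section 4 contains the main theorem, which gives smoothness, the cells and the recession fan for arbitrary pull-backs. The inequality that we impose on the coefficients is sharp. In section 5 we extend the correspondence of \cite{KM} from numbers of points to all Hodge numbers. In particular, the $K$-theoretic degrees of \cite{BELL} are Euler characteristics of explicit polyhedral complexes. In section 6 we return to ordinary Psi-classes. We compute all Hodge numbers of $X$ in closed form, show that $X$ has the homotopy type of a wedge of spheres, and recover the theorem of \cite{KM}. The homotopy type is obtained for only one of our two kinds of coefficients, and we have no closed formula for general pull-backs.

\section{Preliminaries}

Let $n\geq3$, and let $\calM_{0,n}\subset Q_n$ be embedded as in \cite{KM}. The complex moduli spaces are denoted by $M_{0,n}\subset\overline M_{0,n}$. By an edge we always mean a bounded edge. A combinatorial type $\Gamma$ has edge set $E=E(\Gamma)$ and open cone $\sigma_\Gamma=\RR_{>0}^E$. The \emph{branches} at a vertex are the connected components of its complement.

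\begin{notation}\label{not-t}
Let $i\neq l$ be leaves. Identify the line from $i$ to $l$ in a curve isometrically with $\RR$, with $i$ at $-\infty$. Every other leaf $j$ branches off this line at some vertex, whose position we call $t_j$. The positions are defined up to a common constant. The cross ratios $t_j-t_{j'}$ are integral linear functions on $Q_n$. They are the tropicalizations of $z_j/z_{j'}$, where $z_j$ is the $j$-th marked point in a coordinate with $z_i=\infty$ and $z_l=0$.
\end{notation}

Regard $l$ as a root, and let $x_{ij}$ be the depth of the vertex at which the paths from $l$ to $i$ and $j$ separate. Then $t_j=-x_{ij}$ up to a common constant. These coordinates identify $\calM_{0,n}$ with $\mathcal B_{n-1}/\RR(1,\dots,1)$, where
$$\mathcal B_m=\big\{x\in\RR^{\binom m2}:\ \min(x_{ij},x_{ik},x_{jk})\text{ is attained at least twice for all }i,j,k\big\}$$
is the Bergman fan of the complete graph (see \cite{AK}). They tropicalize the embedding of $M_{0,n}$ into a torus by the differences $p_i-p_j$ of the marked points, with $p_l=\infty$.

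\begin{lemma}\label{lem-star}
The star of $\calM_{0,n}$ at a curve $C$ of type $\Gamma$ is integrally isomorphic to $\RR^E\times\prod_V\calM_{0,\val(V)}$, where $\RR^E$ is the span of $\sigma_\Gamma$. In the same coordinates, the initial degeneration of $M_{0,n}$ at $C$ is $(\CC^*)^E\times\prod_VM_{0,\val(V)}$.
\end{lemma}

\begin{proof}
For small $w$, the conditions on $x(C)+w$ say two things. First, $w_{ij}$ depends only on the vertex $V$ at which $i$ and $j$ separate and on the two branches containing them. Second, the numbers belonging to $V$ form a point of $\mathcal B_{\val(V)-1}$. So the star is
\begin{equation}\label{eq-star}
\Big(\prod_V\mathcal B_{\val(V)-1}\Big)\Big/\RR(1,\dots,1),
\end{equation}
and we split off the line of constants in each factor. The same computation applies to the initial forms of the relations $(p_i-p_j)+(p_j-p_k)+(p_k-p_i)=0$. They define a linear variety of dimension $n-3$, which therefore is the initial degeneration.
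\end{proof}

A tropical variety is \emph{smooth} if its weights are $1$ and it is locally isomorphic, by integral affine maps, to Bergman fans of matroids. Our local models will be products of the fans $\RR$, $\calM_{0,m}$ and
$$L_m=\{y\in\RR^m:\ \min(0,y_1,\dots,y_m)\text{ is attained at least twice}\}.$$
They tropicalize the corresponding products $W$ of $\CC^*$, $M_{0,m}$ and $P_m=\{1+y_1+\dots+y_m=0\}\subset(\CC^*)^m$. Each such $W$ is the complement of a hyperplane arrangement, so these models are smooth.

For a point $C$ of a tropical variety $X$, let $\calF^p(C)$ be the dual of the sum of the $p$-th exterior powers of the complexified tangent spaces of the closed cells containing $C$. The \emph{tropical Hodge numbers} are $h^{p,q}(X)=\dim H^q(X,\calF^p)$ (see \cite{IKMZ}). If no cell contains a line, then $X$ retracts cell by cell onto its bounded part, and $H^q(X,\calF^p)$ is computed by the cellular cochain complex of the bounded cells. Putting $\pi_C(u)=\sum_p\dim\calF^p(C)(-u)^p$, we get
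\begin{equation}\label{eq-euler}
e(X;u):=\sum_{p,q}(-1)^{p+q}h^{p,q}(X)\,u^p=\sum_{\sigma\text{ bounded}}(-1)^{\dim\sigma}\pi_\sigma(u).
\end{equation}

\begin{remark}\label{rem-os}
By Brieskorn's theorem, the cohomology ring of an arrangement complement $W$ is generated by the forms $d\log\chi$ of the characters $\chi$. Hence $H^p(W)$ has Hodge type $(p,p)$. By \cite{Zh}, $H^p(W)$ and the space $\calF^p$ at the origin of the Bergman fan are the same quotient of the $p$-th exterior power of the space of characters. So $\pi_C(u)$ is multiplicative, and the factors $\RR$, $\calM_{0,m}$ and $L_m$ contribute, respectively,
$$1-u,\qquad \prod_{j=2}^{m-2}(1-ju),\qquad \lambda_m:=(1-u)^m-(-u)^m.$$
\end{remark}

\section{Psi-classes as hypersurfaces}

We use the intersection product of \cite{AR}. It is local, commutative and compatible with cartesian products. The \emph{recession fan} of a cycle consists of the recession cones of its cells. The weight of a cone of full dimension is the total weight of the facets whose recession cones contain it. By \cite{AHR}, divisors of bounded functions are rationally equivalent to zero, and every cycle in a real vector space is rationally equivalent to exactly one fan, namely its recession fan.

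\begin{definition}[cf.\ \cite{GLRS}]\label{def-H}
Let $S\subset[n]$ with $|S|\geq3$, let $i\neq l$ be elements of $S$, and choose distinct real \emph{coefficients} $a_j$ for $j\in S^\circ=S\setminus\{i,l\}$. For a curve $C$, let $J(C)$ be the set of those $j\in S^\circ$ for which the \emph{term} $a_j+t_j$ is minimal. The associated \emph{Psi-hypersurface} is
$$H=\{C\in\calM_{0,n}:\ |J(C)|\geq2\}.$$
For a fixed $j_0\in S^\circ$ we put $f=t_{j_0}-\min_j(a_j+t_j)$ and $f^0=t_{j_0}-\min_jt_j$.
\end{definition}

\begin{proposition}\label{prop-psi}
The function $f-f^0$ is bounded, and $\divi(f^0)$ is the pull-back $\Psi_{S,i}$ of $\Psi_i$ along the forgetful map to $\calM_{0,S}$.
\end{proposition}

\begin{proof}
Boundedness is clear. Since $f^0$ factors through the forgetful map, we may assume $S=[n]$. Consider a cone $\tau$ of codimension one. If the vertex of $i$ is $3$-valent, choose $j$ in the branch containing neither $i$ nor $l$. Near $\tau$ the function $f^0=t_{j_0}-t_j$ is linear, so the weight is $0$.

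If the vertex of $i$ is $4$-valent, choose $j$ and $j'$ in the two such branches. Near $\tau$ we have $f^0=\max(0,t_j-t_{j'})$ up to a linear function. The cross ratio $t_j-t_{j'}$ vanishes on $\tau$ and takes the values $1,-1,0$ on the three primitive vectors. So the weight is $1$.
\end{proof}

\begin{notation}
Let $\delta$ be the smallest difference between two coefficients (with $\delta=\infty$ if $|S|=3$), and let $\Delta=\max a_j-\min a_j$.

The order of the $t_j$ depends only on the type $\Gamma$. Call $j\in S^\circ$ a \emph{record} if $a_j<a_{j'}$ for all $j'\neq j$ in $S^\circ$ with $t_{j'}\leq t_j$. The records branch off at distinct vertices, and their coefficients decrease along the line from $i$ to $l$. No element of $S^\circ$ branches off before the first record, and $J(C)$ consists of records. We use three kinds of paths on this line, viewed as sets of edges:
\begin{itemize}
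\item for a record $j$ other than the last one, $R(j)$ runs from $j$ to the next record;
\item for a non-empty set $J$ of records, $B(J)$ runs from the first of all records to the last element of $J$;
\item the \emph{segments} of $C$ run between consecutive elements of $J(C)$.
\end{itemize}
\end{notation}

\begin{lemma}\label{lem-lengths}
Let $J=J(C)$. Every segment, and every path $R(j)$ with $j\in J$, has length at least $\delta$. The path $B(J)$ has length at most $\Delta$. Lengthening an edge outside $B(J)$ does not change $J(C)$.
\end{lemma}

\begin{proof}
For $j\in J$ and any $j'$ we have $t_{j'}-t_j\geq a_j-a_{j'}$. Taking for $j'$ a later record gives the first claim. Taking for $j$ the last element of $J$ and for $j'$ the first record gives the second. An edge outside $B(J)$ lies off the line, or before all of $S^\circ$, or after all of $J$. Up to a common constant, lengthening it can only increase terms which are not minimal.
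\end{proof}

From now on we consider $r$ Psi-hypersurfaces $H_\alpha$ with data $(S_\alpha,i_\alpha,l_\alpha,a_\alpha)$, and attach the index $\alpha$ to all the notation above.

\begin{definition}\label{def-adm}
The data are \emph{separated} if
$$\delta_\alpha>\Delta_{\alpha+1}+\dots+\Delta_r\qquad\text{for all }\alpha.$$
They are \emph{rooted} if $l_1=\dots=l_r$ and the coefficients are generic in the following sense: $\sum\epsilon_{\alpha,j}a_{\alpha,j}\neq0$ for every non-zero array $\epsilon$ with entries in $\{0,\pm1\}$ such that $\sum_j\epsilon_{\alpha,j}=0$ for all $\alpha$. They are \emph{admissible} if they are separated or rooted.
\end{definition}

Separated data exist for all $(S_\alpha,i_\alpha)$. They quantify the idea, used in \cite{GGL} and \cite{GLRS}, of giving the hypersurfaces decreasing orders of magnitude. Rooted data exist in particular if $r\leq n-3$ and all $S_\alpha=[n]$.

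\begin{lemma}\label{lem-basis}
Let the data be admissible and let $C$ be a curve of type $\Gamma$. Then the length functions of the segments of $C$, for all $\alpha$ together, are part of a basis of the dual lattice of $\ZZ^E$.
\end{lemma}

\begin{proof}
Let the data be separated. By lemma \ref{lem-lengths}, a segment of $H_\alpha$ is longer than all segments of $H_{\alpha+1},\dots,H_r$ together. So we can choose an edge in it which lies in none of them. This edge lies in no other segment of $H_\alpha$ either. The incidence matrix of the segments and the chosen edges is therefore triangular with ones on the diagonal.

Let the data be rooted. Let $G(C)$ be the bipartite graph whose nodes are the indices $\alpha$ and the vertices of $C$, and which has one edge for each $j\in J_\alpha(C)$, joining $\alpha$ to the vertex at which $j$ branches off. For $j,j'\in J_\alpha(C)$, the number $a_{\alpha,j}-a_{\alpha,j'}$ is the difference of the depths of the two vertices. Adding these equations around a cycle of $G(C)$ would give an excluded relation. So $G(C)$ is a forest, and hence the pairs of end points of the segments form a forest on the vertex set of $C$. Extend it to a tree on this set. The differences of depths along the edges of such a tree form a basis of the dual lattice of $\ZZ^E$.
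\end{proof}

\section{Intersecting Psi-hypersurfaces}

Let $X=H_1\cap\dots\cap H_r$ be the set-theoretic intersection, and put $d=n-3-r$. For a type $\Gamma$ and a tuple $J=(J_1,\dots,J_r)$ with all $|J_\alpha|\geq2$, define
$$X(\Gamma,J)=\{C\in\sigma_\Gamma:\ J_\alpha(C)=J_\alpha\text{ for all }\alpha\}.$$
The non-empty ones among these relatively open polyhedra are the \emph{cells} of $X$. We write $B_\alpha=B_\alpha(J_\alpha)$ and $B=B_1\cup\dots\cup B_r$.

\begin{theorem}\label{thm-main}
Let the data be admissible.
\begin{enumerate}
\item[(a)] Let $C\in X(\Gamma,J)$, and put $m_\alpha=|J_\alpha|-1$ and $c=|E|-\sum m_\alpha$. Near $C$ there are integral affine coordinates which identify $\calM_{0,n}$ with
$$\RR^{m_1}\times\dots\times\RR^{m_r}\times\RR^c\times\prod_V\calM_{0,\val(V)}$$
and each $H_\alpha$ with the preimage of $L_{m_\alpha}\subset\RR^{m_\alpha}$. In particular, the cell has dimension $c$, and $X$ is empty or a smooth tropical variety of dimension $d$. With all weights $1$, it equals $f_1\cdots f_r\cdot\calM_{0,n}$.
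\item[(b)] If the data are separated, then $X(\Gamma,J)$ is non-empty if and only if for each $\alpha$ the set $J_\alpha$ consists of records and
$$R_\alpha(j)\not\subset B_{\alpha+1}\cup\dots\cup B_r$$
for every $j\in J_\alpha$ which is not the last record.
\item[(c)] The product $\Psi_{S_1,i_1}\cdots\Psi_{S_r,i_r}$ is the recession fan of $X$. The weight of a $d$-dimensional cone $\sigma_T$ is the number of facets $X(\Gamma,J)$ for which contracting $B$ turns $\Gamma$ into $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) List $J_\alpha$ as $j_0,\dots,j_{m_\alpha}$ in the order of the line. Let $y_{\alpha,s}$ be the term of $j_s$ minus the term of $j_0$. This is an integral affine function vanishing at $C$. On the factor $\RR^E$ of lemma \ref{lem-star}, its linear part is the total length of the first $s$ segments of $H_\alpha$. By lemma \ref{lem-basis} we can add $c$ functions to obtain integral coordinates on $\RR^E$. Together with the projection to the other factors, they identify the star with the stated product.

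Near $C$ only the terms in $J_\alpha$ can be minimal. So $H_\alpha$ is the preimage of $L_{m_\alpha}$, and $f_\alpha$ equals $-\min(0,y_{\alpha,1},\dots,y_{\alpha,m_\alpha})$ up to an affine function. These functions involve disjoint sets of coordinates. Their product with $\calM_{0,n}$ is therefore
\begin{equation}\label{eq-local}
L_{m_1}\times\dots\times L_{m_r}\times\RR^c\times\prod_V\calM_{0,\val(V)}
\end{equation}
with weights $1$. Near a point outside $X$, some $f_\alpha$ is affine and the product is zero.

(b) The condition is necessary, because by lemma \ref{lem-lengths} the path $R_\alpha(j)$ is longer than $B_{\alpha+1}\cup\dots\cup B_r$.

Conversely, choose edges $e_{\alpha,j}\in R_\alpha(j)$ outside $B_{\alpha+1}\cup\dots\cup B_r$. Start with positive edge lengths whose sum $\eta$ satisfies $\eta+\sum_{\beta>\alpha}\Delta_\beta<\delta_\alpha$ for all $\alpha$. For $\alpha=r,r-1,\dots,1$ in turn, do the following.
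\begin{itemize}
\item If $j'$ follows $j$ in $J_\alpha$, lengthen $e_{\alpha,j}$ until the path from $j$ to $j'$ has length $a_{\alpha,j}-a_{\alpha,j'}$.
\item If the last element $j$ of $J_\alpha$ is not the last record, lengthen $e_{\alpha,j}$ by $a_{\alpha,j}-\min a_\alpha$.
\end{itemize}
Step $\alpha$ adds at most $\Delta_\alpha$ to the total length. So the total length before step $\alpha$ is less than $\delta_\alpha$, and the step can be carried out.

After step $\alpha$, the terms in $J_\alpha$ are equal. Let $j''$ be a record outside $J_\alpha$. If it precedes an element of $J_\alpha$, then the path from $j''$ to the next such element was not changed in this step and is shorter than $\delta_\alpha$. If it comes after the last element $j$ of $J_\alpha$, then its distance from $j$ exceeds $a_{\alpha,j}-\min a_\alpha$. In both cases its term is larger. Hence $J_\alpha(C)=J_\alpha$. The remaining steps only lengthen edges outside $B_\alpha$, so they preserve this equality.

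(c) The first claim follows from (a), proposition \ref{prop-psi} and the results of \cite{AHR} quoted above. By lemma \ref{lem-lengths}, the edges in $B$ have bounded length on $X(\Gamma,J)$, while all other edges can be lengthened freely. So the recession cone of the closed cell is the closure of $\sigma_{\Gamma/B}$.
\end{proof}

\begin{remark}\label{rem-stable}
The poset of cells does not change under small perturbations of admissible coefficients. A cell survives because its defining equations are independent. Conversely, the coefficients for which the weak form of its defining system has a solution form a closed set, being a projection of a polyhedron. By (a), a solution of the weak system can be moved to a solution of the strict one.
\end{remark}

\begin{corollary}
Let $D_1,\dots,D_s$ be non-empty sums of classes $\Psi_{S,i}$. Then $D_1\cdots D_s$ is the recession fan of a smooth (or empty) intersection of $s$ hypersurfaces with recession fans $D_1,\dots,D_s$.
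\end{corollary}

\begin{proof}
Choose separated data for all summands together. For a factor $\sum_{\alpha\in A}\Psi_{S_\alpha,i_\alpha}$ take the hypersurface defined by
$$\min_{(j_\alpha)\in\prod_{\alpha\in A} S_\alpha^\circ}\Big(\varepsilon\,w\big((j_\alpha)\big)+\sum_{\alpha\in A}(a_{\alpha,j_\alpha}+t_{\alpha,j_\alpha})\Big).$$
Here $w$ takes values in $[0,1]$ and induces a unimodular triangulation of the product of simplices, for instance the staircase triangulation.

Given $C$, let $J_\alpha$ consist of the leaves whose term is within $\varepsilon$ of the minimum. Near $C$ only tuples in $\prod J_\alpha$ matter. The paths between consecutive elements of $J_\alpha$ have length at least $\delta_\alpha-\varepsilon$ and total length at most $\Delta_\alpha+\varepsilon$. For small $\varepsilon$, the proof of lemma \ref{lem-basis} therefore applies to them and gives coordinates as in (a). In these coordinates the $s$ minima are tropical polynomials in disjoint sets of variables, with unimodular Newton subdivisions. So the intersection is smooth. The recession fans are found as in (c).
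\end{proof}

For example, one may use the class $\kappa_1=\sum_{m=4}^n\Psi_{[m],m}$ as a factor.

\begin{example}[Sharpness on $\calM_{0,6}$]
Let the triples $(S_\alpha,i_\alpha,l_\alpha)$ be
$$(\{1,2,3,4\},1,3),\qquad(\{1,2,5,6\},1,5),\qquad(\{3,4,5,6\},3,5).$$
In each case give the smaller element of $S_\alpha^\circ$ the coefficient $\Delta_\alpha$ and the larger one the coefficient $0$, where $\Delta_1>\Delta_2>\Delta_3>0$. Consider the tree in which edges of lengths $x,y,z$ split off $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. On its cone the hypersurfaces are
$$x+y=\Delta_1,\qquad x+z=\Delta_2,\qquad y+z=\Delta_3.$$
Whenever $\delta_1=\Delta_1<\Delta_2+\Delta_3$, there is a positive solution. Its weight is the absolute value $2$ of the determinant. So the right hand side of the inequality in definition \ref{def-adm} cannot be lowered by any constant factor, and genericity alone does not suffice without a common root.
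\end{example}

\section{Comparing with algebraic intersections}

Let $Z\subset M_{0,n}$ be defined by the equations
\begin{equation}\label{eq-Z}
\sum_{j\in S_\alpha^\circ}c_{\alpha,j}\,z_{\alpha,j}=0,\qquad\alpha=1,\dots,r,
\end{equation}
with $z_{\alpha,j}$ as in notation \ref{not-t}. By \cite{Kap}, the $z_{\alpha,j}$ span a base point free system of sections of the line bundle $\mathcal L_\alpha$ on $\overline M_{0,n}$ obtained by pulling back the $i_\alpha$-th cotangent line from $\overline M_{0,S_\alpha}$. We take $c$ general. By Bertini's theorem, the closure $\overline Z$ is then a smooth complete intersection which is transverse to the boundary. The numbers
$$\dim\Gr_F^pH^{p+q}(Z,\CC)=\dim H^q(\overline Z,\Omega^p(\log))$$
depend neither on the general choice of $c$ nor on the normal crossings compactification.

\begin{theorem}\label{thm-corr}
For admissible data, $h^{p,q}(X)=\dim\Gr_F^pH^{p+q}(Z,\CC)$ for all $p$ and $q$.
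\end{theorem}

The second half of the proof adapts to open varieties the degeneration method of \cite{IKMZ}; see also \cite{AAPS}.

\begin{proof}
By remark \ref{rem-stable} and scaling, we may assume that the $a_{\alpha,j}$ are integers. Put $c_{\alpha,j}=\gamma_{\alpha,j}\tau^{a_{\alpha,j}}$ over $K=\CC((\tau))$, with general complex numbers $\gamma_{\alpha,j}$. This point lies in the open set of general coefficients, so the resulting variety $Z_K$ has the same logarithmic Hodge numbers as $Z$.

Let $C$ be a rational point of $\calM_{0,n}$. The initial forms of (\ref{eq-Z}) at $C$ are $\sum_{j\in J_\alpha(C)}\gamma_{\alpha,j}z_{\alpha,j}$. If $C\notin X$, one of them is a monomial. If $C\in X$, use the monomial coordinates given by theorem \ref{thm-main}(a). In the initial degeneration of lemma \ref{lem-star}, the initial forms cut out a variety
$$W_C\cong P_{m_1}\times\dots\times P_{m_r}\times(\CC^*)^c\times\prod_VM_{0,\val(V)}.$$
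It has codimension $r$, so they form a regular sequence. In a flat scheme over a discrete valuation ring, a lift of a regular sequence on the special fiber defines a flat subscheme. Hence $W_C$ is the initial degeneration of $Z_K$. Thus $X$ is the tropicalization of $Z_K$, and all initial degenerations are smooth and irreducible. In particular, distinct components of $Z_K$ have disjoint tropicalizations.

Varieties with smooth initial degenerations have the following models (\cite{HK}, section 3, and \cite{LQ}). After a finite base change and a unimodular subdivision of $X$, the closure $\calZ$ of $Z_K$ in the associated toric scheme is proper and regular. Its special fiber $Y$ is reduced, and forms a simple normal crossings divisor together with the horizontal boundary. The intersections $Y_\sigma$ of components of $Y$ correspond to the bounded simplices $\sigma$. Their open strata satisfy $Y_\sigma^\circ\times(\CC^*)^{\dim\sigma}\cong W_\sigma$.

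Let $\omega^p$ be the vector bundle of relative logarithmic $p$-forms on $\calZ$. For a proper, log smooth and exact family over such a base in characteristic zero, the higher direct images of $\omega^p$ are locally free and commute with base change (\cite{IKN}, corollary 7.2). So it remains to compute $H^q(Y,\omega^p|_Y)$.

The forms $d\log\chi$ split the residue sequence on $Y_\sigma$, which gives $\omega^1|_{Y_\sigma}\cong\Omega^1_{Y_\sigma}(\log)\oplus\calO^{\dim\sigma}$. By the K\"unneth formula,
$$H^q(Y_\sigma,\omega^p|_{Y_\sigma})\cong\Gr_F^pH^{p+q}(W_\sigma).$$
By remark \ref{rem-os}, this is zero for $q>0$ and equals $\calF^p(\sigma)$ for $q=0$. These identifications commute with restrictions, since all the spaces are spanned by products of the forms $d\log\chi$. Hence the resolution
$$0\to\omega^p|_Y\to\bigoplus_{\dim\sigma=0}\omega^p|_{Y_\sigma}\to\bigoplus_{\dim\sigma=1}\omega^p|_{Y_\sigma}\to\cdots$$
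is acyclic. Its global sections form the cochain complex of $\calF^p$ on the bounded cells of $X$.
\end{proof}

\begin{corollary}
For admissible data we have $\dim H^q(X,\QQ)=\dim H^q(\overline Z,\calO)$. In particular,
$$\chi\Big(\overline M_{0,n},\ \prod_\alpha(1-\mathcal L_\alpha^{-1})\Big)=\chi(X).$$
Let $r\geq1$, and let $\rho$ be the minimum of $|\bigcup_{\alpha\in A}S_\alpha|-3-|A|$ over all non-empty $A\subset[r]$. If $\rho\geq0$, then $X$ is non-empty and $\widetilde H^q(X,\QQ)=0$ for $q<\rho$.
\end{corollary}

\begin{proof}
The first claim is the case $p=0$ of the theorem, and the second follows from the Koszul resolution of $\calO_{\overline Z}$.

By \cite{BELL}, theorem A, a product of $n-3$ pull-backs of Psi-classes has positive degree if and only if, for each $m\geq1$, any $m$ of the sets $S$ cover at least $m+3$ leaves. Apply this to the classes indexed by $A$, together with $\rho$ further copies of one of them and $n-3-|A|-\rho$ ordinary Psi-classes. It shows that the nef bundle $\mathcal L_A=\bigotimes_{\alpha\in A}\mathcal L_\alpha$ has numerical dimension at least $|A|+\rho$. The inverse of a nef bundle has no cohomology below the numerical dimension (Kawamata--Viehweg vanishing, see \cite{La}, section 4.3). So $H^{q+|A|-1}(\mathcal L_A^{-1})=0$ for $q\leq\rho$. By the Koszul resolution, the ideal sheaf of $\overline Z$ has no cohomology in degrees $q\leq\rho$. The claim follows since $\overline M_{0,n}$ is rational.
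\end{proof}

\section{Intersecting ordinary Psi-classes}

Now let $S_\alpha=[n]$ for all $\alpha$. Let $k_i$ be the number of indices $\alpha$ with $i_\alpha=i$, so that $r=|k|=\sum k_i$. Write $\mathsf s_p$ for the $p$-th elementary symmetric polynomial, and define
$$e_{n,k}(u)=\sum_m(-1)^{|m|-|k|}\,\frac{|m|!}{\prod_im_i!}\prod_{i:\,k_i>0}\binom{m_i-1}{k_i-1}\cdot\mathsf s_{n-3-|m|}\big(1-2u,\dots,1-(n-2)u\big).$$
The sum runs over the integer vectors $m\geq k$ which have the same support as $k$ and satisfy $|m|\leq n-3$.

\begin{theorem}\label{thm-hodge}
Let the data be admissible and let $d=n-3-|k|\geq0$.
\begin{enumerate}
\item[(a)] We have $h^{p,0}(X)=\mathsf s_p(2,\dots,n-2)$ for $p<d$, and
$$(-1)^d\sum_{p=0}^dh^{p,d-p}(X)\,u^p=e_{n,k}(u)-\sum_{p<d}\mathsf s_p(2,\dots,n-2)(-u)^p.$$
All other tropical Hodge numbers vanish.
\item[(b)] If the data are rooted, then $X$ is homotopy equivalent to a wedge of $(-1)^d(e_{n,k}(0)-1)$ spheres of dimension $d$.
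\end{enumerate}
\end{theorem}

\begin{proof}
The coordinates $z_{\alpha,j}$ embed $M_{0,n}$ as an open subset of $\mathbb P^{n-3}$. So each equation (\ref{eq-Z}) cuts out a general hyperplane section of the variety defined by the previous ones. For a smooth locally closed subvariety of projective space, restriction to a general hyperplane section is an isomorphism on cohomology in degrees below the dimension of the section (\cite{GM}, part II, section 5.1). Hence $H^p(Z)\cong H^p(M_{0,n})$ for $p<d$. By remark \ref{rem-os}, this group has type $(p,p)$ and dimension $\mathsf s_p(2,\dots,n-2)$. Since $Z$ is affine, $H^p(Z)=0$ for $p>d$. By theorem \ref{thm-corr}, part (a) thus reduces to the equality $e(X;u)=e_{n,k}(u)$. Given this, part (b) reduces to showing that $X$ is $(d-1)$-connected.

We prove both statements by induction on the number of leaves. They are clear for $k=0$, and in particular for three leaves. So let $X\subset\calM_{0,n+1}$ and $0<|k|\leq n-2$. At least three of the $k_i$ vanish. The polynomial $e(X;u)$ is the same for all admissible data by theorem \ref{thm-corr}. The homotopy type is the same for all rooted data with a given root by lemma \ref{lem-wall}. After relabeling, we may therefore assume that the data are rooted at a leaf $l\leq n$, that $k_{n+1}=0$, and that
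$$a_{1,n+1}\gg a_{2,n+1}\gg\dots\gg a_{r,n+1}\gg\max_{\alpha,\ j\leq n}|a_{\alpha,j}|.$$

Omitting the leaf $n+1$ gives hypersurfaces $H'_\alpha\subset\calM_{0,n}$. Let $X'$ be their intersection. For $k_i>0$, let $\alpha(i)$ be the last index with $i_\alpha=i$, and let $X_i\supset X'$ be the intersection of the $H'_\alpha$ with $\alpha\neq\alpha(i)$. If $d$ denotes the dimension of $X$, then $X_i$ has dimension $d$ and $X'$ has dimension $d-1$. For $d=0$ the set $X'$ is empty.

A point of $\calM_{0,n+1}$ is a curve $C\in\calM_{0,n}$ together with a point $x\in C$, at which the last leaf is attached. Measure the positions $t_{\alpha,j}$ from the vertex of $i_\alpha$ in $C$, and put
$$g_\alpha(C)=a_{\alpha,n+1}-\min_{j\leq n}(a_{\alpha,j}+t_{\alpha,j}).$$
This minimum lies between the smallest and the largest of the coefficients involved. So $g_1>\dots>g_r>0$ everywhere. If $x$ is not in the interior of the leaf $i_\alpha$, the new term is not minimal, and $(C,x)\in H_\alpha$ if and only if $C\in H'_\alpha$. If $x$ lies at distance $t$ along this leaf, the new term is $a_{\alpha,n+1}-t$. Then $(C,x)\in H_\alpha$ if and only if either $t=g_\alpha(C)$, or $t<g_\alpha(C)$ and $C\in H'_\alpha$.

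Let $x_i(C)$ be the point at distance $g_{\alpha(i)}(C)$ along the leaf $i$. Let $C^\circ$ be the curve $C$ without these points and everything beyond them. We have shown that
\begin{equation}\label{eq-string}
X=\{(C,x):C\in X',\ x\in C^\circ\}\ \sqcup\bigsqcup_{i:\,k_i>0}\{(C,x_i(C)):C\in X_i\}.
\end{equation}

We evaluate (\ref{eq-euler}) on this decomposition, using (\ref{eq-local}) and remark \ref{rem-os}. Let $\pi'_C$ and $\pi^i_C$ be the local polynomials of $X'$ and $X_i$, with $\pi'_C=0$ for $C\notin X'$. Let $\theta$ be the number of non-zero $k_i$.

On the first part, the local polynomial of $X$ is $(1-(\val(V)-1)u)\,\pi'_C$ if $x$ is a vertex $V$, and $(1-u)\,\pi'_C$ otherwise. The bounded cells of $C^\circ$ are its vertices, its edges and the $\theta$ shortened leaves. So the first part contributes $e(X';u)$ times
$$\sum_V\big(1-(\val(V)-1)u\big)-(|E|+\theta)(1-u)=1-\theta-(n-1-\theta)u.$$

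On the part belonging to $i$, put $m=|J_{\alpha(i)}(C)|-1\geq0$. The local models of $X$, $X_i$ and $X'$ differ in only one factor, which is $L_{m+1}$, $\RR^m$ and $L_m$ respectively. Since $\lambda_{m+1}=(1-u)^m-u\lambda_m$, the local polynomial of $X$ is $\pi^i_C-u\pi'_C$. Altogether,
$$e(X;u)=\sum_{i:\,k_i>0}e(X_i;u)+\big(1-\theta-(n-1)u\big)\,e(X';u).$$
By induction and lemma \ref{lem-rec}, this equals $e_{n+1,k}(u)$.

For the connectivity, contract the closure of each tree $C^\circ$ in (\ref{eq-string}) to a point. This shows that $X$ is homotopy equivalent to the union of the $X_i$, glued along their common subspace $X'$. For $d=0$ this union is non-empty, as required. For $d>0$, the $X_i$ are $(d-1)$-connected and $X'$ is $(d-2)$-connected by induction. So the pairs $(X_i,X')$ are $(d-1)$-connected. Up to homotopy, $X$ therefore arises from one $X_i$ by attaching cells of dimension at least $d$, and it is $(d-1)$-connected.
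\end{proof}

\begin{corollary}[\cite{KM}, theorem 4.1 and corollary 4.2]
If $d=0$, then $X$ consists of exactly $(n-3)!/\prod k_i!$ distinct points. In general, let $K_V$ be the sum of the $k_i$ over the leaves at a vertex $V$ of $T$. The weight of $\sigma_T$ in $\Psi_1^{k_1}\cdots\Psi_n^{k_n}$ is $\prod_VK_V!/\prod_ik_i!$ if $\val(V)=K_V+3$ for all $V$, and it is zero otherwise.
\end{corollary}

\begin{proof}
For $d=0$, only $m=k$ contributes to $e_{n,k}$. In general, take separated data and a type $T$ with $d$ edges. If $i_\alpha$ sits at $V$, give each branch at $V$ containing neither $i_\alpha$ nor $l_\alpha$ the least coefficient of its leaves. This defines separated data on $\calM_{0,\val(V)}$, with intersection $X_V$. The expected dimensions $\val(V)-3-K_V$ add up to zero, so either some $X_V$ is empty or all of them are finite.

If $\Gamma/B=T$, then the path $B_\alpha$, which starts at the vertex of $i_\alpha$, lies in the subtree over $V$. The records in this subtree are those of the induced data. A path $R_\alpha(j)$ which leaves the subtree contains an edge of $T$, so it imposes no condition in theorem \ref{thm-main}(b). Thus the facets counted in theorem \ref{thm-main}(c) correspond to the points of $\prod_VX_V$.
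\end{proof}

\begin{remark}
The decomposition (\ref{eq-string}) is a geometric form of the string equation. The constant term $e_{n,k}(0)=\chi(\calO_{\overline Z})$ can also be deduced from Y.-P.~Lee's formula in $K$-theory \cite{Le}. B.~Ellis-Bloor's string equation in algebraic cobordism determines the cobordism classes, and hence the $\chi_y$-genera, of the compact varieties $\overline Z$ recursively (\cite{EB1}, see also \cite{EB2}). Lefschetz theorems for smooth tropical varieties are the subject of \cite{AB}; our proof of (b) does not use them.
\end{remark}

\begin{example}[The product $\Psi_1\Psi_2$]
On $\calM_{0,6}$ we find $e_{6,k}(u)=2(3-9u)-6=-18u$. So $X$ is a smooth curve of genus one with $18$ ends. Its recession fan has six rays of weight $2$ and six rays of weight $1$.

On $\calM_{0,7}$ we find
$$e_{7,k}(u)=2(6-42u+71u^2)-6(4-14u)+14=2+142u^2.$$
So $X$ is a smooth surface with $h^{1,0}=14$ and $(h^{0,2},h^{1,1},h^{2,0})=(1,14,142)$. For rooted data it is homotopy equivalent to a $2$-sphere.
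\end{example}

\appendix

\section{Two lemmas used in the proof of theorem \ref{thm-hodge}}

\begin{lemma}\label{lem-rec}
Let $k\in\ZZ_{\geq0}^n$ have $\theta$ non-zero entries, and let $\mathbf 1_i$ be the $i$-th unit vector. Then
$$e_{n+1,(k,0)}=\sum_{i:\,k_i>0}e_{n,k-\mathbf 1_i}+\big(1-\theta-(n-1)u\big)\,e_{n,k}.$$
\end{lemma}

\begin{proof}
On polynomials $g=\sum g_kz^k$ consider the commuting operators $T_ig=(z_i-1)g+g|_{z_i=0}$ and their sum $T$. The coefficient of $z^k$ in $Tg$ is $\sum_{k_i>0}g_{k-\mathbf 1_i}-\theta g_k$. For $m\geq1$ we have $T_i^m1=z_i(z_i-1)^{m-1}$. By the multinomial theorem, $e_{n,k}$ is therefore the coefficient of $z^k$ in
$$\sum_{j}\mathsf s_{n-3-j}\big(1-2u,\dots,1-(n-2)u\big)\,T^j1=\prod_{j=2}^{n-2}(T+1-ju)\,1.$$
Passing from $n$ to $n+1$ adds the factor $T+1-(n-1)u$.
\end{proof}

\begin{lemma}\label{lem-wall}
Fix the pairs $(S_\alpha,i_\alpha)$ and a common root $l$. Then the homotopy type of $X$ is the same for all rooted choices of coefficients.
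\end{lemma}

\begin{proof}
The relations excluded in definition \ref{def-adm} define finitely many walls in the space of coefficients. By remark \ref{rem-stable}, the homotopy type is constant on each chamber. So consider coefficients $a+sb$, where $a$ lies on exactly one wall and $b$ is transverse to it. Let $X_s$ be the set on which all $r$ minima are attained at least twice. For small $s_0>0$ put
$$U^\pm=\{(C,s):\ C\in X_s,\ 0<\pm s\leq s_0\}.$$
Let $C\in X_0$. We claim that a small conical neighborhood of $(C,0)$ either misses both $U^+$ and $U^-$, or meets each of them in a contractible set.

Form the graph $G(C)$ of lemma \ref{lem-basis} for the coefficients $a$, allowing multiple edges. Different cycles give different walls through $a$, so there is at most one cycle. Attach a fan $N_\nu$ to each node $\nu$. For a vertex $V$ it is $\mathcal B_{\val(V)-1}$. For an index $\alpha$ it is the set of $y\in\RR^{J_\alpha(C)}$ whose least coordinate occurs at least twice. By (\ref{eq-star}), the family $(X_s)$ is given near $(C,0)$, modulo a line of translations, by one equation
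$$y_{\alpha,j}+w_{i_\alpha j}=s\,b_{\alpha,j}$$
in $\prod N_\nu\times\RR$ for each edge of $G(C)$. Here $w_{i_\alpha j}$ is a coordinate on the fan of the vertex at the other end of this edge.

Each $N_\nu$ is invariant under adding a constant to all coordinates. The equations of a spanning forest can be solved for these constants. If $G(C)$ is a forest, the family is therefore locally trivial, and the claim holds. Otherwise one equation remains, namely the alternating sum along the cycle. It has the form
$$\xi:=\sum_\nu\xi_\nu=\kappa s,$$
where $\kappa\neq0$ and each $\xi_\nu$ is zero or a difference of two coordinates on $N_\nu$. Up to a vector space factor, $U^+$ and $U^-$ are then locally the two subsets $\{\xi>0\}$ and $\{\xi<0\}$ of $\prod(N_\nu/\RR)$.

The set $\{\xi_\nu>0\}\subset N_\nu$ is closed under adding constants and under coordinatewise minima. If it contains a point $v_0$, then $v\mapsto\min(v+\lambda,v_0)$, for $-\infty\leq\lambda\leq\infty$, contracts its image in $N_\nu/\RR$. It is empty exactly when $\{\xi_\nu<0\}$ is empty, because a symmetry of $N_\nu$ exchanges the two coordinates. If all these sets are empty, then so are $\{\xi>0\}$ and $\{\xi<0\}$.

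Otherwise, cover $\{\xi>0\}$ by the non-empty ones among the open sets $\{\xi>0,\ \xi_\nu>0\}$. Any intersection of these retracts onto a product of sets $\{\xi_\nu>0\}$, by shrinking all other factors to the origin. So all intersections are contractible, and $\{\xi>0\}$ is contractible by the nerve theorem. The same holds for $\{\xi<0\}$. This proves the claim.

It follows that the closures $\overline{U^+}$ and $\overline{U^-}$ have the same fiber $F$ over $s=0$. It also follows that the inclusions $U^\pm\subset\overline{U^\pm}$ are weak equivalences over the members of a basis of open sets. They are therefore weak equivalences (\cite{Mc}, theorem 6).

Finally, decompose $\overline{U^\pm}$ into finitely many polyhedra containing no line, and decrease $s_0$ until none of their vertices has $0<|s|\leq s_0$. A polyhedron which meets the new $U^\pm$ then meets both $s=0$ and $s=\pm s_0$, in convex sets. So the inclusions $F\subset\overline{U^\pm}$ and $X_{\pm s_0}\subset U^\pm$ are homotopy equivalences on each polyhedron, and hence globally. We obtain $X_{s_0}\simeq F\simeq X_{-s_0}$.
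\end{proof}

\end{document}
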